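\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Ma}{\mathfrak{M}}
\newcommand{\mi}{\mathfrak{m}}

\begin{document}

\title{The Linnik--Goldbach problem for every even integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis for Dirichlet $L$-functions, a proof of which was recently announced, we show that every even integer $N\ge4$ can be written as
\[ N=p_1+p_2+2^{\nu_1}+\dots+2^{\nu_k}\quad\text{with } p_1,p_2 \text{ prime and } 0\le k\le 10. \]
Earlier theorems of this kind apply only beyond an unspecified threshold. We also show that nine, eight and seven powers of two suffice from $2^{100}$, $2^{200}$ and $2^{1500}$ onwards. Our estimates are sharp enough for the circle method to take over where the numerical verification of Goldbach's conjecture stops being useful.
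\end{abstract}

\maketitle

\section{Introduction}

Linnik \cite{Lin} proved that there is a constant $K$ such that every large even integer has a representation
\begin{equation}\label{rep}
N=p_1+p_2+2^{\nu_1}+\dots+2^{\nu_k},\qquad 0\le k\le K,\quad \nu_i\ge1,
\end{equation}
with $p_1,p_2$ prime. Goldbach's conjecture says that $K=0$ works for all even $N\ge4$. This article gives a value of $K$ for which \eqref{rep} has no exceptions. We work under the Generalized Riemann Hypothesis (GRH), and our main results are as follows.
\begin{itemize}
\item Theorem \ref{thm:main} is an explicit lower bound for a weighted count of the solutions of \eqref{rep}. In Corollary \ref{cor:ten} we deduce that
\[ K=10\ \text{is admissible for all even}\ N\ge4. \]
Corollary \ref{cor:less} gives thresholds for $K=9$, $8$ and $7$.
\item The proof rests on three explicit estimates. Proposition \ref{prop:arcs} treats the exponential sum over primes, Proposition \ref{prop:mean} is a mean square bound on the minor arcs, and Proposition \ref{prop:large} controls the large values of the exponential sum over powers of two.
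\end{itemize}

\subsection{Notation}
By GRH we mean that the non-trivial zeros of all Dirichlet $L$-functions, including $\zeta$, have the form $\frac12+i\gamma$ with $\gamma$ real. A proof, formalized in Lean, was announced by Alp\"oge in November 2026; see the written accounts \cite{Ban,Liu}. We use only the statement, and we keep it as a hypothesis throughout. Granting that proof, our results are unconditional.

We write $e(x)=e^{2\pi ix}$, and $O^*(X)$ for a quantity of modulus at most $X$. Until Section \ref{sec:cor}, $N$ is even and
\[ \ell=\log N\ge49.9,\qquad L=\lfloor\log_2(N/7)\rfloor\ge69. \]
Let $w(x)=\sqrt{630}\,x^2(1-x)^2$ on $[0,1]$, and $w(x)=0$ elsewhere. We set
\[ S(\alpha)=\sum_n\Lambda(n)w(n/N)e(n\alpha),\qquad T(\alpha)=\frac1L\sum_{\nu=1}^Le(2^\nu\alpha). \]
For odd squarefree $d$, let $f(d)=\prod_{p\mid d}(p-2)^{-1}$ and let $\xi(d)$ be the order of $2$ modulo $d$. Finally, $C_2=\prod_{p>2}(1-(p-1)^{-2})=0.66016\ldots$.

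\subsection{Comparisons to Other Work}
Gallagher \cite{Gal} simplified Linnik's argument. Under GRH, Heath-Brown and Puchta \cite{HP} and Pintz and Ruzsa \cite{PR1} obtained $K=7$, and Pintz and Ruzsa \cite{PR2} later obtained $K=8$ without it. In 2026, Johnston and Trudgian \cite{JT} reached $K=6$ under GRH. Li and Liu \cite{LL} then reached $K=5$ under GRH and $K=6$ without it.

All of these theorems concern sufficiently large $N$. We know of no explicit threshold for any of them, and of no earlier value of $K$ valid for all $N$. We do not improve the asymptotic value of $K$, and we do not claim that $10$ is the limit of the method.

For sums of a prime and an almost prime, the corresponding question has been answered. Johnston and Starichkova \cite{JS} showed that $395$ prime factors suffice for every even $N\ge4$, and $31$ under GRH. Li and Shen \cite{LS} have now reduced this to two.

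Our overall strategy is that of \cite{HP,PR1}. One divides the minor arcs according to the size of $|T|$, treats the small values with a sieve bound for prime pairs, and counts the large values with an exponential moment. The new difficulty is that the logarithms and constants which are harmless there outweigh the power saving when $N$ is near $2^{72}$. We therefore need a minor arc bound with one logarithm and a small constant, a sieve bound that is already close to its limiting form, and a large value estimate that also saves a factor outside the exponential.

\subsection{Our lower bound}

\begin{definition}
We put
\[ \mathcal R_K(N)=L^{-K}\sum(\log p_1)(\log p_2)\,w(p_1/N)\,w(p_2/N), \]
where the sum is over the solutions of \eqref{rep} with $k=K$ and $1\le\nu_i\le L$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume GRH. Let $7\le K\le10$ and $0.73\le\lambda<1$. Put $\eta=\frac12+\frac5{2L}$, and suppose that $\eta^{K-2}\le\frac1{30}$. Then
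\[ \mathcal R_K(N)\ge\left(\mathcal M-9.05\,\lambda^{K-2}-\mathcal E\right)N, \]
where
\begin{align}
\mathcal M&=1.924-2.13\,\eta^K-0.46\,K/L,\label{defM}\\
\mathcal E&=0.0762\,(K-2)\lambda^K\,\frac{(L+12)^2\sqrt{\lambda L}}{\lambda L-6}\,e^{-(\lambda-0.7209)L}.\label{defE}
\end{align}
\end{theorem}

The three estimates are proved in Sections \ref{sec:S}, \ref{sec:mean} and \ref{sec:T}, and are combined in Section \ref{sec:proof}.

\begin{remark}
We quote two machine computations. The first is that every even integer in $[4,4\cdot10^{18}]$ is a sum of two primes \cite{OHP}. The second is the bound for Romanov's constant
\begin{equation}\label{romanov}
\sum_{d\ \mathrm{odd}}\frac{\mu^2(d)f(d)}{\xi(d)}<1.94,
\end{equation}
for which see \cite{PR1,PT}. The remaining numerical work needs only a calculator.
\end{remark}

\section{Explicit Bounds for $S(\alpha)$}\label{sec:S}

We have $\int w^2=1$, $\int w'^2=12$ and $w^2<2.47$. Put
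\[ \widehat w(\delta)=\int w(x)e(\delta x)\,dx,\qquad Y=Y(\delta)=\Big(\frac{15}4+\frac{\pi^2\delta^2}{11}\Big)^{1/2},\qquad M=1.456\sqrt N. \]
The trivial bound and three integrations by parts give
\begin{equation}\label{what}
|\widehat w(\delta)|\le\min\left(0.837,\ 1.02|\delta|^{-3}\right)\le1.84/Y.
\end{equation}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:weil}
Let $g\ne0$ be continuous and piecewise smooth, with $g(u),g'(u)\ll e^{-|u|}$. Suppose that $h(t)=\int g(u)e^{itu}du$ is non-negative for real $t$. If $\chi$ is primitive modulo $q$, then the zeros of $L(s,\chi)$ satisfy
\[ \sum_\gamma h(\gamma)\le g(0)\Big(\log\frac q{2\pi}+A+B+1_{q=1}C\Big), \]
where
\[ A=\frac1{2\pi g(0)}\int h(t)\log|\tfrac32+it|\,dt,\quad B=2\sum_n\frac{\Lambda(n)}{\sqrt n}\frac{|g(\log n)|}{g(0)},\quad C=\frac{2|h(i/2)|}{g(0)}. \]
\end{lemma}

\begin{proof}
Weil's explicit formula \cite[Theorem 12.13]{MV} gives
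\begin{multline*}
\sum_\gamma h(\gamma)=\frac1{2\pi}\int h(t)\Big(\log\frac q\pi+\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\mathfrak a+it}2\Big)\Big)dt\\
-2\operatorname{Re}\sum_n\frac{\Lambda(n)\chi(n)}{\sqrt n}g(\log n)+1_{q=1}\,2\operatorname{Re}h(i/2),
\end{multline*}
where $\mathfrak a\in\{0,1\}$. We then use $\operatorname{Re}\frac{\Gamma'}\Gamma(z)\le\log|z|$ for $\operatorname{Re}z\ge\frac14$; see \cite{Cha}.
\end{proof}

\begin{lemma}\label{lem:char}
\begin{itemize}
\item[(a)] If $\chi$ is any character modulo $q$ and $qY(\delta)\le M$, then
\[ \Big|\sum_n\Lambda(n)\chi(n)w(n/N)e(n\delta/N)-1_{\chi=\chi_0}N\widehat w(\delta)\Big|\le\sqrt{NY}\,(\ell/2+2.76). \]
\item[(b)] If $\chi$ is primitive modulo $q\le Q$, where $10\le Q\le N$, then
\[ \Big|\sum_n\Lambda(n)\chi(n)w(n/N)^2-1_{q=1}N\Big|\le1.99\sqrt N\,(\log Q+0.04). \]
\end{itemize}
\end{lemma}

\begin{proof}
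In (a), passing to the primitive character changes the sum by at most $2\ell^2$. We may therefore take $\chi$ primitive in both parts. Let $W(x)=w(x)e(\delta x)$ in (a), and let $W=w^2$ and $\delta=0$ in (b). Write $\widetilde W$ for the Mellin transform of $W$.

We apply Mellin inversion and move to the line $s=-\frac12+it$. There
\[ |L'/L(s,\chi)|\le\log(q(2+|t|))+10,\qquad|\widetilde W(s)|\le\min\left(4,\ 60(1+|\delta|)^2t^{-2}\right). \]
Since $1+|\delta|\le1.6\sqrt N$ and $|\widetilde W(0)|<2.3$, the quantity to be bounded is at most
\begin{equation}\label{zerosum}
\sqrt N\sum_\gamma|\widetilde W(\tfrac12+i\gamma)|+50\ell.
\end{equation}

(a) We follow the usual proof of Carlson's inequality, with a sum over zeros in place of an integral. Let $\sigma=\pi\delta$, so that $\sigma^2=11(Y^2-\frac{15}4)$, and put
\[ h_1(t)=\frac1{Y^2+(t+\sigma)^2},\qquad h_2(t)=\big(Y^2+(t+\sigma)^2\big)|\widetilde W(\tfrac12+it)|^2. \]
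By Cauchy--Schwarz, the square of the sum in \eqref{zerosum} is at most $\sum_\gamma h_1(\gamma)\sum_\gamma h_2(\gamma)$. We apply Lemma \ref{lem:weil} to each factor.

For $h_1$ we have $|g(u)|=e^{-Y|u|}/(2Y)$. Since $Y>1.936$, this gives
\[ A=\log|Y+\tfrac32+i\sigma|\le\log Y+1.245,\qquad B\le0.64,\qquad C\le4.3/Y. \]

For $h_2$, write $x=e^u$, $F_0(u)=x^{1/2}w(x)$ and $F(u)=F_0(u)e(\delta x)$. Then $\widetilde W(\frac12+it)=\int F(u)e^{itu}du$. With $\partial=\frac d{du}-i\sigma$ and $v(u)=\sigma(2x-1)$, we have
\[ |\partial F|=|F_0'+ivF_0|,\qquad|\partial^2F|=|F_0''+2ivF_0'+iv'F_0-v^2F_0|. \]
Integrating polynomials, we find that the squared $L^2(du)$ norms of $F_0$, $F_0'$, $F_0''$, $vF_0$ and $v'F_0$ are $1$, $\frac{15}4$, $\frac{2145}{16}$, $\frac{\sigma^2}{11}$ and $\frac{12\sigma^2}{11}$. As $|v|\le|\sigma|$ on the support of $F_0$,
\[ \|\partial F\|_2=Y,\qquad\|\partial^2F\|_2\le11.6+15.5|\delta|+3\delta^2\le7.5Y^2. \]
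The function $g$ attached to $h_2$ is the autocorrelation of $F_1=YF+\partial F$, and $g(0)=2Y^2$.

The mean of $(t+\sigma)^2$ with respect to $h_2$ is at most $\frac12(1+7.5^2)Y^2$, so the mean of $t^2$ is at most $(8.67Y)^2$. Jensen's inequality gives $A\le\log Y+2.17$. Next, $F_1$ vanishes for $x>1$, and
\[ |F_1|\le\sqrt{630}\,x^{5/2}\big((Y+\tfrac52)^2+\sigma^2\big)^{1/2}\le87.7\,Yx^{5/2}. \]
By Cauchy--Schwarz, $|g(\log n)|\le g(0)\min(1,28n^{-5/2})$. Since $\sum\Lambda(n)n^{-3}<0.16483$, we obtain $B\le4.35$. Lastly, $|\widetilde W(0)|\le2.1$, so \eqref{what} gives $C\le12|\widetilde W(0)\widehat w(\delta)|\le47/Y$.

We have $\log Y+47/Y\le\log M+10^{-8}$ for $1.936\le Y\le M$. Hence, whether or not $q=1$,
\[ \sum_\gamma h_1(\gamma)\le\frac{\log M+0.05}{2Y},\qquad\sum_\gamma h_2(\gamma)\le2Y^2(\log M+4.69). \]
The sum in \eqref{zerosum} is thus at most $\sqrt Y(\log M+2.37)\le\sqrt Y(\ell/2+2.75)$, which proves (a).

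(b) Here $\widetilde W(s)=15120\prod_{j=4}^8(s+j)^{-1}$. Let $b^2=29.1$. Comparing coefficients shows that
\[ \prod_{j=4}^8\Big(1+\frac{t^2}{(j+\frac12)^2}\Big)\ge\Big(1+\frac{t^2}{b^2}\Big)^4. \]
Hence $|\widetilde W(\frac12+it)|\le1.475\,h(t)$ with $h(t)=(1+t^2/b^2)^{-2}$. This corresponds to $g(u)=\frac b4(1+b|u|)e^{-b|u|}$, for which
\[ A\le\tfrac12\log(\tfrac94+b^2)<1.723,\qquad B<0.142,\qquad C<\log10. \]
The sum in \eqref{zerosum} is therefore at most $1.99(\log Q+0.03)$.
\end{proof}

\subsection{From character sums to the major and minor arcs}
Let $R=N^{1/4}$ and $\Delta=N^{1/12}$. The major arcs $\Ma\subset\mathbb R/\mathbb Z$ consist of the points $a/q+\delta/N$ with $(a,q)=1$, $q\le R$ and $|\delta|\le\Delta$. These arcs are disjoint, and $\mi$ denotes their complement. With $c_q$ the Ramanujan sum, we define
\[ \Sg_R(n)=\sum_{q\le R}\frac{\mu^2(q)}{\phi(q)^2}c_q(n),\qquad\rho(x)=\int w(t)w(t+x)\,dt. \]
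Since $\rho(x)=1-\frac12\int(w(t+x)-w(t))^2dt$, we have
\begin{equation}\label{rho}
\max(0,1-6x^2)\le\rho(x)\le1.
\end{equation}

\begin{prop}\label{prop:arcs}
For $\alpha\in\mi$,
\begin{equation}\label{sup}
|S(\alpha)|^2\le1.456\,N^{3/2}(\ell/2+2.8)^2\le0.655\,(L+12)^2\,2^{L/2}N.
\end{equation}
For every integer $n$,
\begin{align}
\int_\Ma S(\alpha)^2e(-n\alpha)\,d\alpha&=N\big(\Sg_R(n)\rho(1-n/N)+O^*(0.002)\big),\label{maj1}\\
\int_\Ma|S(\alpha)|^2e(n\alpha)\,d\alpha&=N\big(\Sg_R(n)\rho(n/N)+O^*(0.002)\big).\label{maj2}
\end{align}
\end{prop}

\begin{proof}
Write $S(a/q+\delta/N)=V+E_a$, where $V=\mu(q)N\widehat w(\delta)/\phi(q)$, and put $\mathcal L=\ell/2+2.77$. Suppose that $qY\le M$. The terms of $S$ with $(n,q)>1$ contribute at most $2\ell^2$. In the others we expand $e(an/q)$ in characters. The Gauss sums satisfy $\sum_\chi|\tau(\chi)|^2=\phi(q)^2$, so orthogonality and Lemma \ref{lem:char}(a) give
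\begin{equation}\label{Ea}
\sum_{\substack{a\bmod q\\(a,q)=1}}|E_a|^2\le\phi(q)NY\mathcal L^2.
\end{equation}

Let $\alpha\in\mi$. A positive definite binary form of determinant $d$ takes a value at most $2\sqrt{d/3}$ at some primitive integer point. We apply this to $\frac{15}4q^2+\frac{\pi^2}{11}N^2(q\alpha-a)^2$ and obtain $\alpha=a/q+\delta/N$ with $q\ge1$, $(a,q)=1$ and $qY\le M$. By \eqref{Ea}, $|E_a|\le\sqrt{qYN}\mathcal L$. Since $q\le\sqrt N$, the bound $q/\phi(q)<1.782\log\log q+2.51/\log\log q$ of \cite{RS}, used for $q\ge16$, shows that $q/\phi(q)\le\ell/6$.

If $qY>M/4$, then $|V|\le\ell\sqrt N$ by \eqref{what}. If $qY\le M/4$, then $|E_a|\le\frac12\sqrt{MN}\mathcal L$. In that case we use that $q>R$ or $|\delta|>\Delta$, which gives $|V|\le0.14\,\ell N^{3/4}\le\frac12\sqrt{MN}\mathcal L$. In both cases $|S|\le\sqrt{MN}(\ell/2+2.8)$. As $N<14\cdot2^L$, this proves \eqref{sup}.

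On the major arcs $qY\le M$ also holds, and $\int|\widehat w|\sqrt Y\,d\delta\le4.5$ by \eqref{what}. Thus \eqref{Ea} and Cauchy--Schwarz give
\[ \int_\Ma\big(2|V||E_a|+|E_a|^2\big)d\alpha\le9R\sqrt N\mathcal L+2R^2\Delta^2\mathcal L^2<0.0011N. \]
We may therefore replace $S$ by $V$. Extending the integrals over $\delta$ to the real line costs less than $\ell\Delta^{-5}N$. Fourier inversion and the symmetry $w(x)=w(1-x)$ now give \eqref{maj1} and \eqref{maj2}.
\end{proof}

\section{A Mean Square Bound on the Minor Arcs}\label{sec:mean}

Let $\mathcal A=\{1,3,5,7,15,21\}$. We use the functions
\[ s(n)=\prod_{p\mid n,\ p>2}\frac{p-1}{p-2}=\sum_{d\mid n,\ d\ \mathrm{odd}}\mu^2(d)f(d)\quad(n\ne0),\qquad\Sg^-(n)=2C_2\sum_{d\in\mathcal A,\ d\mid n}f(d). \]

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:sing}
For every even $n$ we have $\Sg_R(n)\ge\Sg^-(n)-0.0013$.
\end{lemma}

\begin{proof}
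Writing $q=dk$ with $d=(q,n)$, we obtain
\[ \Sg_R(n)=\sum_{d\mid n,\ d\le R}\frac{\mu^2(d)}{\phi(d)}\sum_{k\le R/d,\ (k,n)=1}\frac{\mu(k)}{\phi(k)^2}. \]
As $k$ is odd, each inner sum is at least $2-\prod_{p>2}(1+(p-1)^{-2})>0$. We may thus keep only the terms with $d\mid210$.

For odd squarefree $k$ we have $\phi(k)\ge0.699k^{0.9}$. Completing the inner sums therefore costs at most
\[ 1.29R^{-0.8}\sum_{d\mid210}\frac{d^{0.8}}{\phi(d)}<0.0013. \]
The completed expression is
\[ \sum_{d\mid(n,210)}\frac1{\phi(d)}\prod_{p\nmid n}\Big(1-\frac1{(p-1)^2}\Big)\ge2C_2\prod_{p\mid(n,105)}\frac{p-1}{p-2}\ge\Sg^-(n).\qedhere \]
\end{proof}

The next lemma is an explicit form of the Bombieri--Davenport bound \cite{BD}. We use Selberg's sieve after removing the multiples of $3$, $5$ and $7$ exactly. Put
\[ J(h)=\sum_n\Lambda(n)\Lambda(n+h)w\Big(\frac nN\Big)w\Big(\frac{n+h}N\Big),\qquad D=\Big(\frac{\sqrt N}{2\ell}\Big)^{1/2},\qquad H=\log D+2.543. \]

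\begin{lemma}\label{lem:sieve}
For even $h\ne0$,
\[ J(h)\le\ell N\Big(\frac{1.3672\,s(h)}H+\frac{1.26}{H^2}\Big). \]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of squarefree $q\le D$ coprime to $210$, and let $G=\sum_{q\in\mathcal Q}f(q)$. We have $D>26000$. By inclusion--exclusion, $|\mathcal Q|\le\frac8{35}\cdot1.003D$ and
\[ G\ge\sum_{q\in\mathcal Q}\frac1{\phi(q)}\ge\sum_{\substack{m\le D\\(m,210)=1}}\frac1m\ge\frac8{35}\Big(\log D+0.5772+\sum_{p\le7}\frac{\log p}{p-1}\Big)-\frac{16}D\ge\frac8{35}H. \]
For variables $x_p\in\{0,1\}$, indexed by the odd primes $p\le D$, define
\[ y_p=\frac{1-(p-1)x_p}{p-2},\qquad\beta=(1-x_3)(1-x_5)(1-x_7)\Big(\frac1G\sum_{q\in\mathcal Q}\prod_{p\mid q}y_p\Big)^2. \]
Then $\beta\ge0$, and $\beta=1$ when all the $x_p$ vanish. Suppose that the $x_p$ are independent and equal $1$ with probability $1/(p-1)$. Then $\E y_p=0$ and $\E y_p^2=1/(p-2)$, so that $\E\beta=5/(16G)$.

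Let $P=\prod_{2<p\le D}p$. Substituting $x_p=1_{p\mid n+h}$ turns $\beta$ into a function on $(\mathbb Z/P\mathbb Z)^\times$, which we expand as $\sum_\chi c_\chi\chi(n)$. For $n$ uniform in this group, the $x_p$ follow the law above, conditioned on $x_p=0$ for all $p\mid h$. That event has probability at least $1/s(h)$. Hence
\[ c_{\chi_0}\le\frac{5s(h)}{16G}\le\frac{1.3672\,s(h)}H. \]

The sum of the moduli of the character coefficients is a submultiplicative norm. Whether or not $p\mid h$, this norm is at most $1$ for $y_p$, and at most $2(p-2)/(p-1)$ for $1-x_p$. Therefore
\[ \sum_\chi|c_\chi|\le\frac52\Big(\frac{|\mathcal Q|}G\Big)^2\le\frac{2.516D^2}{H^2}. \]
Only characters of conductor at most $Q=105D^2$ occur, and $\log Q\le\ell/2+0.06$. The prime powers not coprime to $P$ have total weight at most $2.47D\ell$. So Lemma \ref{lem:char}(b) gives an error of at most $\ell\sqrt N$ for each $\chi$, and
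\[ \sum_{(n,P)=1}\Lambda(n)w(n/N)^2\beta(n)\le N\Big(\frac{1.3672\,s(h)}H+\frac{1.258}{H^2}\Big). \]

Finally, we apply $ab\le\frac12(a^2+b^2)$ to the two weights in $J(h)$. It then suffices to bound $\sum\Lambda(n)\Lambda(n+h)w(n/N)^2$, taken over $1\le n+h\le N$, for both signs of $h$. The terms in which $(n,P)>1$, or $n+h$ is not a prime exceeding $D$, contribute at most $4\ell\sqrt N$. Here we use $\psi(x)-\theta(x)<1.43\sqrt x$ from \cite{RS}. In all other terms $\Lambda(n+h)\le\ell\beta(n)$, and the lemma follows.
\end{proof}

\subsection{From prime pairs to the mean square}

\begin{prop}\label{prop:mean}
We have $\int_\mi|S(\alpha)T(\alpha)|^2d\alpha\le9.05N$.
\end{prop}

\begin{proof}
The integral is the average of $J(h)-\int_\Ma|S|^2e(h\alpha)d\alpha$ over $h=2^a-2^b$ with $1\le a,b\le L$.

For $a=b$ we use $J(0)\le(1+10^{-8})\ell N$, from Lemma \ref{lem:char}(b), and $\Sg_R(0)\ge\log R=\ell/4$.

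For $a\ne b$, Lemma \ref{lem:sing}, \eqref{rho} and the bound $\Sg^-\le4.05$ give
\[ \Sg_R(h)\rho(h/N)\ge\Sg^-(h)-0.0013-24.3(h/N)^2. \]
The average of $(h/N)^2$ is at most $8/(147L)$. Let $\pi_d$ be the proportion of all pairs $(a,b)$ for which $a\ne b$ and $\xi(d)\mid a-b$. Then
\[ \pi_d\le\min\Big(\frac1{\xi(d)},\ \frac1{\xi(d)}-\frac1L+\frac{\xi(d)}{4L^2}\Big). \]
Since $\sum_{d\in\mathcal A}f(d)/\xi(d)=\frac{53}{30}$ and $\sum_{d\in\mathcal A}f(d)=\frac{46}{15}$, we deduce with \eqref{romanov} that
\[ X:=\sum_{d\in\mathcal A}f(d)\pi_d\le1.7667-\frac3L,\qquad\sum_{d\notin\mathcal A,\ d\ \mathrm{odd}}\mu^2(d)f(d)\pi_d\le0.1734. \]
Put $\kappa=\ell/H$. By \eqref{maj2} and Lemma \ref{lem:sieve}, the integral divided by $N$ is at most
\begin{equation}\label{C1}
(1.3672\kappa-1.3203)X+1.3672\cdot0.1734\,\kappa+\frac{1.26\kappa^2}\ell+\frac{3\ell}{4L}+\frac{1.33}L+0.004.
\end{equation}

We have $\kappa=4/(1-2u)$, where $u=(\log(2\ell)-5.086)/\ell$ lies in $[-0.0097,0.0046]$. Hence $3.92\le\kappa\le4.04$ and $\kappa\le4.002+8u$. Also $L\log2\le\ell\le L\log2+\log14$. So \eqref{C1} is at most
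\[ 2.6526\kappa-1.808+\frac{20.6}\ell-\frac{8.8}L\le8.81+\frac{21.3(\log(2\ell)-4.4)}\ell\le8.81+42.6e^{-5.4}<9.05.\qedhere \]
\end{proof}

\section{Large Values of $T(\alpha)$}\label{sec:T}

Let $I_m(x)$ be the modified Bessel function. We abbreviate $b_m=b_{-m}=I_m(1)$, so that $\sum_mb_mt^m=\exp(\frac12(t+t^{-1}))$. To seven decimal places, $b_0,\dots,b_6$ are
\[ 1.2660659,\ \ 0.5651591,\ \ 0.1357477,\ \ 0.0221684,\ \ 0.0027371,\ \ 0.0002715,\ \ 0.0000225. \]

\subsection{An exponential moment}

\begin{lemma}\label{lem:moment}
For $L\ge69$ we have $\int_0^1I_0(L|T(\alpha)|)\,d\alpha\le0.126\cdot1.454^L$.
\end{lemma}

\begin{proof}
The integral equals $\frac1\pi\int_0^\pi Z_L(\theta)d\theta$, where
\[ Z_n(\theta)=\int_0^1\exp\Big(\sum_{\nu=1}^n\cos(2\pi2^\nu\alpha-\theta)\Big)d\alpha>0. \]
We expand each factor as a Fourier series. The frequencies $(m_\nu)$ that survive the integration satisfy $\sum m_\nu2^\nu=0$. They are exactly those of the form $m_\nu=2k_\nu-k_{\nu-1}$, with integers $k_\nu$ and $k_0=k_n=0$. Thus
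\[ Z_n(\theta)=\sum_{k_0=k_n=0}\cos\Big(\theta\sum_\nu k_\nu\Big)\prod_{\nu=1}^nb_{2k_\nu-k_{\nu-1}}. \]

Let $r_n(\theta)$ be the part of this sum in which $k_1,\dots,k_{n-1}$ are non-zero. Then $Z_n=\sum_{j=1}^nr_jZ_{n-j}$ and $Z_0=1$. We keep the cosine only for the paths $(0,1,\dots,1,0)$ and $(0,-1,\dots,-1,0)$. With $\cos_+=\max(\cos,0)$, this gives, for $m\ge0$,
\[ r_{m+1}(\theta)\le r_{m+1}^+:=r_{m+1}(0)-2b_2b_1^m(1-\cos_+m\theta),\qquad r_{m+1}^+\ge0. \]
Because the $Z_n$ are positive, induction shows that
\begin{equation}\label{renewal}
Z_n(\theta)\le z^{-n}\quad\text{whenever}\quad z>0,\ \ \sum_jr_j^+z^j\le1.
\end{equation}

We next bound $\Phi(z)=\sum_jr_j(0)z^j$. Suppose that $g_0=1$, $g_k=g_{-k}\ge0$, and
\begin{equation}\label{super}
z\sum_jb_{2k-j}g_j\le g_k\quad\text{for all}\ k\ge1.
\end{equation}
Give each step of a path an extra factor $z$. By induction on the length, the paths from $0$ to $k\ne0$ that do not return to $0$ have total weight at most $g_k$. Hence $\Phi(z)\le z\sum_jb_jg_j$.

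We take $z$, $g_1$ and $g_2$ from either row of Table \ref{tab:super}, and $g_k=10\cdot25^{-k}$ for $k\ge3$. Then $g_j\le5^{-j}$ for all integers $j$. The left side of \eqref{super} is therefore at most $ze^{2.6}25^{-k}$, which settles $k\ge3$. The cases $k=1,2$ are checked directly; the terms with $|j|\ge3$ add less than $0.000366$ and $0.000395$ to the respective sums. With $z_0=1/1.454$, we obtain $\Phi(z_0)\le1$ and $\Phi(1/1.375)\le1.072$. By convexity,
\[ \Phi(z_0e^t)\le1+1.29t\quad\text{for}\ 0\le t\le0.072/1.29. \]

Now put
\[ d(\theta)=\min\Big(0.072,\ \sum_{m\ge1}2b_2b_1^mz_0^{m+1}(1-\cos_+m\theta)\Big). \]
Then \eqref{renewal} applies with $z=z_0e^{d(\theta)/1.29}$, and so
\[ Z_L(\theta)\le1.454^L\exp(-69\,d(\theta)/1.29). \]
Table \ref{tab:d} bounds $d$ from below by a step function. On each interval we keep only those $m\le7$ for which $m\theta\le3\pi/2$ throughout. These terms are non-decreasing, and we evaluate them at the left endpoint. Integrating the step function gives
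\[ \frac1\pi\int_0^\pi\exp(-69\,d(\theta)/1.29)\,d\theta<\frac{0.3954}\pi<0.126.\qedhere \]
\end{proof}

\subsection{From the moment to the large values}
We do not estimate the measure of the set where $|T|>\lambda$. Proposition \ref{prop:mean} already accounts for $\lambda^{K-2}|T|^2$ on that set, so only the excess needs to be bounded.

\begin{prop}\label{prop:large}
For $7\le K\le10$ and $0.73\le\lambda<1$,
\[ \int_0^1\max\big(0,|T|^K-\lambda^{K-2}|T|^2\big)d\alpha\le\frac{0.126\,(K-2)\lambda^K\sqrt{2\pi\lambda L}}{e(\lambda L-6)}\,\big(1.454\,e^{-\lambda}\big)^L. \]
\end{prop}

\begin{proof}
Suppose that $|T|=\lambda(1+y)$ with $y>0$, and put $u=\log(1+y)$. Since $\sinh t\le te^{t^2/6}$ for $t\ge0$, and $y\ge u+u^2/2$,
\[ \sum_{j=2}^{K-1}(1+y)^j=e^{(K+1)u/2}\,\frac{\sinh((K-2)u/2)}{\sinh(u/2)}\le(K-2)e^{5.5u+8u^2/3}\le(K-2)e^{5.5y}. \]
The integrand is thus at most $(K-2)\lambda^Kye^{5.5y}$. On the other hand, $I_0(t)\ge e^t/\sqrt{2\pi t}$ for $t\ge1$, so
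\[ I_0(L|T|)\ge\frac{e^{\lambda L}}{\sqrt{2\pi\lambda L}}\,e^{(\lambda L-0.5)y}. \]
We conclude by using $ye^{-(\lambda L-6)y}\le e^{-1}(\lambda L-6)^{-1}$ and Lemma \ref{lem:moment}.
\end{proof}

\section{The Lower Bound for $\mathcal R_K(N)$}\label{sec:proof}

Let $\nu_1,\dots,\nu_K$ be independent and uniform in $\{1,\dots,L\}$, and put $U=\sum_i2^{\nu_i}$.

\begin{lemma}\label{lem:main}
Under the hypotheses of Theorem \ref{thm:main},
\[ \E\big[\Sg_R(N-U)\rho(U/N)\big]\ge1.9267-2.13\,\eta^K-0.46\,K/L. \]
\end{lemma}

\begin{proof}
Let $a/d$ be a reduced fraction with $d=3$, $5$, $7$, $15$ or $21$. The sequence $e(2^\nu a/d)$ has period at most $6$. Its mean over a period has modulus $\frac12$, $\frac14$, $\frac{\sqrt2}3$, $\frac12$ or $\frac{\sqrt2}6$ respectively. Hence $|T(a/d)|\le\eta$.

It follows that, for $d\in\mathcal A$, a sum of $j$ of the terms $2^{\nu_i}$ lies in a given class modulo $d$ with probability $\frac1d+O^*(\frac{d-1}d\eta^j)$. We have
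\[ 2C_2\sum_{d\in\mathcal A}\frac{f(d)}d=1.92809\ldots,\qquad2C_2\sum_{d\in\mathcal A}\frac{d-1}df(d)<2.13. \]
Therefore $\E\,\Sg^-(N-U)\ge1.928-2.13\eta^K$. In the same way, the expectation of $\Sg^-(N-U)$ conditional on one or two of the $\nu_i$ is at most $1.9281+2.13\eta^{K-2}<2$. Expanding $U^2$ and using $2^L\le N/7$, we find
\[ \E\big[\Sg^-(N-U)(U/N)^2\big]\le2\,\E(U/N)^2\le\frac2{49}\Big(\frac{4K}{3L}+\frac{4K(K-1)}{L^2}\Big)\le\frac{0.076K}L. \]
The result now follows from Lemma \ref{lem:sing} and \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By orthogonality, and after removing the proper prime powers,
\[ \mathcal R_K(N)\ge\int_0^1S(\alpha)^2T(\alpha)^Ke(-N\alpha)\,d\alpha-8\ell\sqrt N. \]
By \eqref{maj1} and Lemma \ref{lem:main}, the major arcs contribute at least $(\mathcal M+0.0007)N$. The term $0.0007N$ exceeds $8\ell\sqrt N$. The contribution of the minor arcs has modulus at most
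\[ \lambda^{K-2}\int_\mi|ST|^2d\alpha+\sup_\mi|S|^2\int_0^1\max\big(0,|T|^K-\lambda^{K-2}|T|^2\big)d\alpha. \]
The first term is at most $9.05\lambda^{K-2}N$ by Proposition \ref{prop:mean}. The second is at most $\mathcal EN$ by \eqref{sup} and Proposition \ref{prop:large}, because
\[ 0.655\cdot0.126\cdot\sqrt{2\pi}/e<0.0762\quad\text{and}\quad\log(1.454\sqrt2)<0.7209.\qedhere \]
\end{proof}

\section{Corollaries}\label{sec:cor}

\begin{corollary}\label{cor:less}
Assume GRH. Let $(K,N_0)$ be one of
\[ (10,\,2^{72}-2^{62}),\qquad(9,\,2^{100}),\qquad(8,\,2^{200}),\qquad(7,\,2^{1500}). \]
Then $\mathcal R_K(N)\ge N/50$ for all even $N\ge N_0$. In particular, every such $N$ is a sum of two primes and $K$ powers of two.
\end{corollary}

\begin{proof}
Take $L_0$ and $\lambda$ from Table \ref{tab:final}. If $N\ge N_0$, then $\ell\ge49.9$, $L\ge L_0$ and $\eta^{K-2}<0.032$, so Theorem \ref{thm:main} applies. The quantity $\mathcal M$ increases with $L$. Since $(\lambda-0.7209)L_0>2$, the quantity $\mathcal E$ decreases for $L\ge L_0$. It remains to evaluate \eqref{defM} and \eqref{defE} at $L=L_0$. The table shows that $\mathcal M-9.05\lambda^{K-2}-\mathcal E>0.02$ in each row.
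\end{proof}

\begin{corollary}\label{cor:ten}
Assume GRH. Every even integer $N\ge4$ is a sum of two primes and at most ten powers of two.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:less} we may suppose that $N<2^{72}-2^{62}$. The binary digits of $N-4$ in positions $62$ to $71$ are then not all equal to $1$. So at most ten of its digits in positions $61$ and above equal $1$. Subtracting the corresponding powers of two from $N$ leaves an even integer in $[4,2^{61}+4)$. This is smaller than $4\cdot10^{18}$, and hence is a sum of two primes by \cite{OHP}.
\end{proof}

\section{Tables}

\begin{table}[h!]
\caption{Solutions of \eqref{super}, with $g_k=10\cdot25^{-k}$ for $k\ge3$.}\label{tab:super}
\begin{tabular}{|c|cc|c|}
\hline
$1/z$ & $g_1$ & $g_2$ & upper bound for $\sum_jb_jg_j$\\
\hline
$1.454$ & $0.1647$ & $0.0052$ & $1.4537$\\
$1.375$ & $0.1825$ & $0.0059$ & $1.4740$\\
\hline
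\end{tabular}
\end{table}

\begin{table}[h!]
\caption{Lower bounds for $d(\theta)$ in Lemma \ref{lem:moment}. Each is valid from the listed $\theta$ to the next one, and the last is valid up to $\pi$.}\label{tab:d}
\begin{tabular}{|c|cccccccccc|}
\hline
$\theta$ & $0$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.5$ & $0.6$ & $0.75$ & $1$ & $\pi/2$\\
\hline
$d$ & $0$ & $0.0021$ & $0.0082$ & $0.0174$ & $0.028$ & $0.0388$ & $0.048$ & $0.06$ & $0.072$ & $0.072$\\
\hline
\end{tabular}
\end{table}

\begin{table}[h!]
\caption{The terms of Theorem \ref{thm:main} at $L=L_0$. The values of $\mathcal M$ are rounded down, and those in the last two columns are rounded up.}\label{tab:final}
\begin{tabular}{|cccc|ccc|}
\hline
$K$ & $N_0$ & $L_0$ & $\lambda$ & $\mathcal M$ & $9.05\lambda^{K-2}$ & $\mathcal E$\\
\hline
$10$ & $2^{72}-2^{62}$ & $69$ & $0.8$ & $1.853$ & $1.519$ & $0.277$\\
$9$ & $2^{100}$ & $97$ & $0.785$ & $1.874$ & $1.663$ & $0.179$\\
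$8$ & $2^{200}$ & $197$ & $0.76$ & $1.895$ & $1.744$ & $0.086$\\
$7$ & $2^{1500}$ & $1497$ & $0.73$ & $1.904$ & $1.877$ & $0.004$\\
\hline
\end{tabular}
\end{table}

\end{document}
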